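# The zero-free disk of radius 1/(Δ−1) for the Ising model: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ising partition function of a graph of maximum degree at most $\Delta\ge3$ is nonzero whenever $\left|\frac{b-1}{b+1}\right|\le\frac1{\Delta-1}$. This contains both parts of the main theorem of Patel, Regts and Stam, needs no girth assumption, and answers a question of theirs. The proof is a half-page induction: we delete one edge and bound complex two-point correlations by sums over non-backtracking walks.

## 1. Introduction

Graphs are finite and simple. For $G=(V,E)$ and $b\in\mathbb C$, let
$$Z_{\rm Ising}(G;b)=\sum_{\sigma\in\{\pm1\}^V}b^{m(\sigma)},$$
where $m(\sigma)$ is the number of edges whose ends have equal spins. Write
$$D(r)=\Big\{b\in\mathbb C:\ \Big|\tfrac{b-1}{b+1}\Big|\le r\Big\}.$$

### Previous results

For graphs of maximum degree at most $\Delta$, zero-free disks were found by Barvinok [1] and by Mann and Bremner [10]. Galanis, Goldberg and Herrera-Poyatos [6] enlarged these to $D\big(\tan\frac{\pi}{4(\Delta-1)}\big)$. Liu, Sinclair and Srivastava [9] found a zero-free neighbourhood of the interval $\big(\frac{\Delta-2}{\Delta},\frac{\Delta}{\Delta-2}\big)$, and Barvinok and Barvinok [2] found a diamond-shaped region. For large $\Delta$, the best published disk that I know of is the following.

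> **Theorem (Patel, Regts and Stam [11, Theorem 1.1]).** Let $\Delta\ge3$ and let $G$ have maximum degree at most $\Delta$. Then $Z_{\rm Ising}(G;b)\neq0$ on $D(n_\Delta)$, where
> $$n_\Delta=\frac{1}{\Delta-1}\Big(1-\frac1{\sqrt{2(\Delta-1)}}\Big)^2.$$
> Moreover, for every $\varepsilon\in(0,1)$ there is $g=g(\Delta,\varepsilon)$ such that $Z_{\rm Ising}(G;b)\ne0$ on $D\big(\frac{1-\varepsilon}{\Delta-1}\big)$ if $G$ also has girth at least $g$.

They ask [11, Section 5] whether $n_\Delta$ can be replaced by $1/(\Delta-1)$. No larger radius is possible. This is observed in [11] assuming $\mathrm P\ne\mathrm{NP}$, and an unconditional argument is noted in [3, Section 1.3].

### What is new

**Theorem 1.** *Let $\Delta\ge3$ and let $G$ have maximum degree at most $\Delta$. Then $Z_{\rm Ising}(G;b)\ne0$ for every $b\in D\big(\frac1{\Delta-1}\big)$.*

Section 2 proves this for the open disk. **That section alone is a complete proof of the Patel–Regts–Stam theorem.** Section 3 adds the boundary circle, which their theorem does not need.

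The main contribution is the simplicity of the proof. The argument in [11] passes to even subgraphs and proves a unique decomposition along block paths. It then runs a telescoping induction on generating functions with connectivity constraints, counts block paths by Euler tours, and tunes two parameters. Here all of this is replaced by a one-line identity, the triangle inequality and a geometric series. No outside result is used.

### Related ideas

Proving non-vanishing by induction, together with a bound on ratios of partition functions, is a standard scheme; see Dobrushin [4]. It is also the scheme of [11].

For real ferromagnetic interactions, Fisher [5] bounded correlations by sums over self-avoiding walks. Saade, Krzakala and Zdeborová [12] gave bounds by non-backtracking walks. Inequality (2) below is a complex version of the latter bound. Non-backtracking walks also appear in the Kac–Ward formula (see Helmuth [7]), which Lis [8] used to obtain regions of analyticity for planar graphs.

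The recent preprint [13] samples the ferromagnetic model up to and including the same real threshold, by reducing to disjoint cycles in a graph of maximum degree three. I have not determined whether its estimates also yield a zero-free disk. The proof below uses no such reduction.

## 2. The proof

Put $x=\frac{b-1}{b+1}$, so that $x\neq1$ and $b=\frac{1+x}{1-x}$. For $u,v\in V$ define
$$Z_G=\sum_{\sigma\in\{\pm1\}^V}\ \prod_{ij\in E}(1+x\sigma_i\sigma_j),\qquad 
Z_G(u,v)=\sum_{\sigma\in\{\pm1\}^V}\sigma_u\sigma_v\prod_{ij\in E}(1+x\sigma_i\sigma_j).$$
The factor $1+x\sigma_i\sigma_j$ equals $(1-x)b$ if $\sigma_i=\sigma_j$, and $1-x$ otherwise. Hence $Z_G=(1-x)^{|E|}Z_{\rm Ising}(G;b)$, and it suffices to show $Z_G\ne0$. Note that $Z_G(u,u)=Z_G$.

Let $H=G-e$ be obtained by deleting an edge $e=uw$ and keeping all vertices. Since $\sigma_u\sigma_v(1+x\sigma_u\sigma_w)=\sigma_u\sigma_v+x\sigma_w\sigma_v$, we have
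$$Z_G(u,v)=Z_H(u,v)+x\,Z_H(w,v)\qquad\text{for all }v\in V.\tag{1}$$

A walk is *non-backtracking* if it never uses the same edge twice in succession. Give a walk of length $\ell$ the weight $|x|^\ell$. Let $W_G(u,v)$ be the total weight of the non-backtracking walks from $u$ to $v$ in $G$. Reversing walks shows that $W_G(u,v)=W_G(v,u)$. We include walks of length zero, so $W_G(u,u)\ge1$.

**Proposition 2.** *Suppose that $W_G(u,v)<\infty$ for all $u,v\in V$. Then $Z_G\ne0$, and*
$$|Z_G(u,v)|\le W_G(u,v)\,|Z_G|\qquad\text{for all }u,v\in V.\tag{2}$$

*Proof.* We use induction on the number of edges. If $u$ is isolated, then (2) holds: it is trivial for $v=u$, and for $v\ne u$ flipping $\sigma_u$ shows that $Z_G(u,v)=0$. This also settles graphs without edges, for which $Z_G=2^{|V|}$.

Now let $u$ be any non-isolated vertex. Choose an edge $e=uw$ and put $H=G-e$. Since $W_H\le W_G$, the induction hypothesis applies to $H$. Put
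$$q=|x|\,W_H(u,w)=|x|\,W_H(w,u).$$
For $k\ge0$, consider the walks from $u$ to $v$ of the following two forms, where all $P_i$ and $Q$ are non-backtracking walks in $H$.

* $P_1\,e\,P_2\,e\cdots P_k\,e\,Q$, where each $P_i$ goes from $u$ to $w$, and $Q$ goes from $u$ to $v$. Their total weight is $q^k\,W_H(u,v)$.
* $e\,P_1\,e\,P_2\cdots e\,P_k\,e\,Q$, where each $P_i$ goes from $w$ to $u$, and $Q$ goes from $w$ to $v$. Their total weight is $q^k\,|x|\,W_H(w,v)$.

These walks are non-backtracking, because the pieces avoid $e$ and each $P_i$ has positive length. None is counted twice: exactly those of the second form begin with $e$, and cutting at the occurrences of $e$ recovers the pieces. Therefore
$$W_G(u,v)\ \ge\ \big(W_H(u,v)+|x|\,W_H(w,v)\big)\sum_{k\ge0}q^k.\tag{3}$$
For $v=u$, the left side is finite and the bracket is at least $1$. So $q<1$.

By (1) with $v=u$ and the induction hypothesis,
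$$|Z_G|\ \ge\ |Z_H|-|x|\,|Z_H(w,u)|\ \ge\ (1-q)\,|Z_H|\ >\ 0.\tag{4}$$
Finally, for every $v$,
$$\frac{|Z_G(u,v)|}{|Z_G|}\ \le\ \frac{W_H(u,v)+|x|\,W_H(w,v)}{1-q}\ \le\ W_G(u,v).$$
The first inequality uses (1), the induction hypothesis and (4). The second is (3). ∎

**Proof of Theorem 1 in the open disk.** At most $\Delta(\Delta-1)^{\ell-1}$ non-backtracking walks of length $\ell\ge1$ start at a given vertex. So every $W_G(u,v)$ is finite when $|x|<\frac1{\Delta-1}$, and Proposition 2 gives $Z_G\ne0$. ∎

Both $n_\Delta$ and $\frac{1-\varepsilon}{\Delta-1}$ are strictly less than $\frac1{\Delta-1}$. This proves both parts of the Patel–Regts–Stam theorem, the second with no condition on the girth.

## 3. The boundary circle

We now complete the proof of Theorem 1. Put $d=\Delta-1\ge2$. Let $e=uw$ be an edge of $G$, let $H=G-e$, and define
$$q_*=\sum_P d^{-|P|-1}.$$
Here $P$ ranges over the non-backtracking walks from $u$ to $w$ in $H$, and $|P|$ is the length of $P$. Thus $q_*$ is the value of $q$ at $|x|=1/d$.

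**Claim.** $q_*<1$.

*Proof.* Run a random walk in $G$ that starts at $u$ as if it had just arrived along $e$. At each step there are at most $d$ edges at the current vertex other than the one just used. The walk takes each of them with probability $1/d$, and stops with the remaining probability. Then $q_*$ is the probability of the event
$$A=\{\text{the walk crosses } e,\text{ and its first crossing is from } w\text{ to } u\}.$$

Let $u=z_0,z_1,\dots,z_k$ be a longest path in $H$ starting at $u$. There are two cases.

* If $\deg_G z_k<\Delta$, then with positive probability the walk follows this path and stops, without crossing $e$.
* Otherwise $z_k$ has at least two neighbours in $H$, and all of them lie on the path. One of them is $z_i$ with $i\le k-2$. With positive probability the walk begins $z_0,\dots,z_k,z_i,z_{i-1},\dots,z_0,w$, so its first crossing of $e$ is from $u$ to $w$.

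In both cases $A$ fails with positive probability. ∎

For $|x|<1/d$ we have $q\le q_*$, so (4) gives
$$|Z_G|\ge(1-q_*)\,|Z_H|.$$
Both sides are continuous in $x$, so this also holds for $|x|=1/d$. Induction on the number of edges now gives $Z_G\ne0$ on the closed disk. This proves Theorem 1. ∎

## 4. Remarks

1. **Why the radius suffers no loss.** Dividing by the complex number $Z_G/Z_H$ may cost a factor $1/(1-q)$. In (3), this factor is supplied by the walks that cross $e$ repeatedly in the same direction. This is why we count non-backtracking walks rather than paths or trails.

2. **Edge-dependent interactions.** Give each edge its own parameter $x_e=\frac{b_e-1}{b_e+1}$, and weight a walk by the product of $|x_e|$ over its steps. Both sections go through unchanged. So the multivariate partition function is nonzero whenever every $b_e$ lies in $D\big(\frac1{\Delta-1}\big)$.

3. **A radius for each graph.** Let $B$ be the non-backtracking matrix of $G$. It is indexed by directed edges, and its entry at $(ij,kl)$ is $1$ if $j=k$ and $l\ne i$, and $0$ otherwise. The number of non-backtracking walks of length $\ell\ge1$ is the sum of the entries of $B^{\ell-1}$. So Proposition 2 gives $Z_G\ne0$ whenever $|x|\,\rho(B)<1$, where $\rho$ denotes the spectral radius. This is sharp for the $n$-cycle, where $\rho(B)=1$ and $Z_G=2^n(1+x^n)$.
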